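\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsthm,amssymb,enumerate}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}

\newcommand{\kk}{\Bbbk}
\newcommand{\N}{\mathbb N}
\newcommand{\lb}{\mathcal L}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fL}{\mathfrak L}
\newcommand{\bn}{\mathbf n}
\newcommand{\str}[1]{\langle #1\rangle}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tor}{Tor}

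\begin{document}

\title{The Koszul property of complete symmetric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, in characteristic zero, the section ring of every ample line
bundle on a complete symmetric variety, or on any of its orbit closures, is a
Koszul algebra. In particular these varieties are defined by quadrics in every
embedding by a complete linear system. This strengthens the projective
normality theorem of Chiriv\`\i\ and Maffei. The proof depends on the freeness
of a Lie algebra attached to a highest weight orbit.
\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a simply connected semisimple group over an algebraically closed
field $\kk$ of characteristic zero, and let $X$ be the complete symmetric
variety that De Concini and Procesi \cite{CP} associate with an involution of
$G$. Chiriv\`\i\ and Maffei \cite{CM} proved that multiplication of sections of
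dominant line bundles is surjective on $X$ and on its orbit closures; for the
compactification of a group this is due to Kannan \cite{Ka}. Hence the section
ring of an ample line bundle is generated in degree one. We extend this to the
relations and to all the higher syzygies of the residue field. Recall that a
connected graded algebra $R$ is \emph{Koszul} if $\Tor^R_p(\kk,\kk)$ is
concentrated in degree $p$ for every $p$. For $p=1$ this is generation in degree
one, and for $p=2$ it says that the relations are quadratic.

\begin{theoremA}
Let $Y$ be $X$, or the closure of any $G$ orbit in $X$. For every ample line
bundle $\lb$ on $Y$ the algebra $\bigoplus_{n\ge0}\Gamma(Y,\lb^n)$ is Koszul.

If $X$ is not exceptional and $\lb_1,\dots,\lb_r$ are ample, then also
$\bigoplus_{\bn\in\N^r}\Gamma(Y,\lb_1^{n_1}\otimes\dots\otimes\lb_r^{n_r})$ is
Koszul, and for every dominant line bundle $\mathcal M$ the module
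$\bigoplus_{\bn\in\N^r}
\Gamma(Y,\mathcal M\otimes\lb_1^{n_1}\otimes\dots\otimes\lb_r^{n_r})$
has a linear resolution over it.
\end{theoremA}

The first assertion has no restriction on $X$, and $\lb$ need not be replaced by
a power. It becomes false if ``ample'' is weakened to ``dominant''; an example
is given after the proof. For exceptional $X$ we obtain the second assertion
only under a compatibility condition on the bundles, see Theorem~\ref{tframe}.

For flag and Schubert varieties the Koszul property was proved by Inamdar and
Mehta \cite{IM} and by Bezrukavnikov \cite{Be}, using Frobenius splitting. There
it holds for all dominant bundles, so the example just mentioned shows that a
different mechanism is needed for $X$. On an arbitrary projective variety the
property holds for large powers of an ample bundle; see \cite{He} for a
criterion in terms of regularity. The theorem of \cite{CM} has been extended to
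other wonderful varieties by Bravi, Gandini and Maffei \cite{BGM}, and equations
for some affine symmetric varieties are given in \cite{CLM}. We have not found
Theorem~A in the literature, even for complete quadrics.

Here is the plan of the proof. We work over a ring $C$ of sections graded by a
lattice of weights, and we construct a class of $C$ modules, called admissible,
which is closed under taking syzygies in an ample degree. This is in the spirit
of the Koszul filtrations of \cite{CTV}. The task is to keep every coordinate of
the degree of a generator at most $1$. We examine one coordinate at a time by
restricting to the corresponding boundary divisor, where the results on flag
varieties apply. This gives the bound $2$. The generators in excess are of two
kinds. Those of the first kind involve an edge of the restricted Dynkin diagram;
we write them down and show that they are superfluous in ample degrees. Those of
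the second kind involve a single vertex, and they cancel because of the
following statement, in which no involution appears.

Let $W$ be a nontrivial simple $G$ module and let $\fm$ be the augmentation
ideal of the symmetric algebra $S(W)$. Let $\fq\subset S(W)$ be the ideal of the
highest weight orbit in $W^*$, so that $A=S(W)/\fq$ is the sum of the Cartan
powers of $W$.

\begin{theoremB}
The module $\fm/\fm\fq$ has a linear resolution over $A$.
\end{theoremB}

We deduce this in Section~\ref{squadrics} from a freeness theorem of Jurisich
\cite{Ju}. The link is the known relation between the Koszul dual of $A$ and a
Lie superalgebra with one odd null root, for which see \cite{GKR} and
\cite{CeP}.

\section{Recalls on sections and linear modules}\label{srecalls}

The facts on $X$ that we use are found in \cite{CP} and
\cite[Sections 1--3]{CM}. The boundary divisors $S_1,\dots,S_\ell$ correspond to
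the simple roots $\si_1,\dots,\si_\ell$ of the restricted root system, which may
be nonreduced. Let $\tilde\om_1,\dots,\tilde\om_\ell$ be its fundamental weights.
We fix $J\subset\{1,\dots,\ell\}$ and put $Y=\bigcap_{j\notin J}S_j$. Every orbit
closure, including $X$, has this form.

Restriction to the closed orbit $G/P$ embeds $\Pic(Y)$ in the weight lattice of
$G$, and we write $\lb_e$ for the bundle of weight $e$. The fundamental weights
of $G$ lying in $\Pic(G/P)$ are partitioned into sets
$\Delta^1,\dots,\Delta^\ell$, and $\tilde\om_j$ is a combination of the elements
of $\Delta^j$ with positive integer coefficients. Some indices $j$ are
\emph{exceptional}; for these, $\Delta^j$ has two elements and $\tilde\om_j$ is
their sum. The variety $X$ is called exceptional if such an index exists. The
group $\Pic(Y)$ is generated by all the $\tilde\om_j$ and by those $\Delta^j$ for
which $j$ is exceptional or $j\notin J$.

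For $t\in J$ let $s_t\in\Gamma(Y,\lb_{\si_t})$ be an equation of $S_t\cap Y$. For
$\ga=\sum\ga^t\si_t$ in $\Sigma^+=\sum_{t\in J}\N\si_t$ put
$s^\ga=\prod s_t^{\ga^t}$. If $\nu\in\Pic(Y)$ is dominant, there is a unique
simple submodule $W_\nu\subset\Gamma(Y,\lb_\nu)$ which restricts isomorphically
onto $\Gamma(G/P,\lb_\nu)$.

\begin{proposition}[Proposition 2.4, Theorem A and Corollary 3.2 in \cite{CM}]
\label{pCM}
For $e\in\Pic(Y)$, the space $\Gamma(Y,\lb_e)$ is the direct sum of the
$s^\ga W_{e-\ga}$ with $\ga\in\Sigma^+$ and $e-\ga$ dominant. For dominant
$a,b\in\Pic(Y)$, the multiplication
$\Gamma(Y,\lb_a)\otimes\Gamma(Y,\lb_b)\to\Gamma(Y,\lb_{a+b})$ is surjective.
\end{proposition}

The next notion lets us treat all cases at once.

\begin{definition}
A \emph{frame} is a family of weights $(\om_i)_{i\in I}$, with $I\supset J$,
consisting of
\begin{enumerate}[i)]
\item the weights $\om_j=\tilde\om_j$ for $j\in J$;
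\item all the elements of $\Delta^j$ for $j\notin J$;
\item at most one element of $\Delta^j$ for each exceptional $j\in J$.
\end{enumerate}
\end{definition}

Fix a frame. It is a basis of a lattice $\Pi\subset\Pic(Y)$ which contains
$\Sigma^+$. We write $e_i$ for the coordinates of $e\in\Pi$ and put
\[
\Pi^+=\sum_{i\in I}\N\om_i,\qquad \rho=\sum_{i\in I}\om_i,\qquad
a\preceq b\iff b-a\in\Pi^+.
\]
If $\lb_\la$ is ample, then $\la\succeq\rho$ for a suitable frame. Indeed $\la$
has positive coefficients on all the elements of every $\Delta^j$; in iii) choose
the element with the larger coefficient, and none if the two are equal. If $X$ is
not exceptional, then the frame is unique, $\Pi=\Pic(Y)$, and $\Pi^+$ is the set
of dominant bundles.

For $t\in J$ the Cartan matrix of the restricted root system gives
\[
\si_t=n_t\om_t-\eta_t,\qquad
\eta_t=\sum_{i\ne t}\eta_{t,i}\,\om_i\in\Pi^+,
\]
where $n_t=1$ if $2\si_t$ is a root and $n_t=2$ otherwise. Put
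$J_2=\{t\in J\mid n_t=2\}$. For $t,l\in J$ we have $\eta_{t,l}\le3$, and
$\eta_{t,l}>0$ exactly when $t$ and $l$ are adjacent in the Dynkin diagram; we
then write $t\sim l$. The height of a weight, that is the sum of its coefficients
on the simple roots of $G$, is positive on all $\om_i$ and $\si_t$. We use it for
inductions on $\Pi^+$.

For $e\in\Pi$ define
\[
C_e=\bigoplus_{\ga\in\Sigma^+,\ e-\ga\in\Pi^+}s^\ga W_{e-\ga}.
\]
This is all of $\Gamma(Y,\lb_e)$ if the coordinates of $e$ of kind iii) are
nonnegative, and it is zero otherwise. So $C=\bigoplus_eC_e$ is a $\Pi$ graded
domain, and by Proposition~\ref{pCM}
\begin{equation}\label{emult}
C_aC_b=C_{a+b}\qquad\text{for }a,b\in\Pi^+.
\end{equation}
We use \eqref{emult} freely. We also need one product formula in degrees which
may lie outside $\Pi^+$. If $t,i\in J$ are joined by a path inside $J$, let
$\pi(t,i)$ be the sum of the $\si_j$ over the vertices of the path, ends
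included.

\begin{lemma}\label{lpath}
We have $\om_i+\om_t-\pi(t,i)\in\Pi^+$. For $t\in J$ and $p\in\Pi^+$,
\[
C_{p+\om_t-\si_t}=C_p\,C_{\om_t-\si_t}
+\sum_iC_{p-\om_i}\,s^{\pi(t,i)-\si_t}\,C_{\om_i+\om_t-\pi(t,i)},
\]
where $i$ runs over the elements of $J$ with $p_i>0$ that are joined to $t$
inside $J$.
\end{lemma}

\begin{proof}
The first claim holds because $n_j\le2$ and each neighbour of $j$ in the path
contributes at least $1$ to the $j$-th coordinate.

Take a summand $s^{\ga-\si_t}W_\nu$ of the left side, so that $\ga^t>0$ and
$\nu=p+\om_t-\ga\in\Pi^+$. Let $T$ be the connected component of the support of
$\ga$ which contains $t$. If $p_i>0$ for some $i\in T$, then
$\ga-\pi(t,i)\in\Sigma^+$. So the summand lies in
$s^{\pi(t,i)-\si_t}C_{p+\om_t-\pi(t,i)}$, which is the term of index $i$.
Otherwise let $\delta=\sum_{j\in T}\ga^j\si_j$. The coordinates of
$\om_t-\delta$ agree on $T$ with those of $\nu$ and are nonnegative elsewhere. So
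the summand lies in $s^{\delta-\si_t}C_{\om_t-\delta}C_p$, hence in the first
term.
\end{proof}

Let $A$ be a connected graded algebra. We call a module $B=\bigoplus_{n\ge0}B_n$
\emph{linear} if $\Tor_p^A(B,\kk)$ is concentrated in degree $p$ for every $p$.
Shifts are defined by $B(m)_n=B_{m+n}$, and likewise for $\Pi$ graded modules.

\begin{lemma}\label{llinear}
Let $A$ be Koszul.
\begin{enumerate}[i)]
\item Modules concentrated in degree $0$, and extensions of linear modules, are
linear.
\item If $B$ is the kernel of a surjection of linear modules, then $B$ is
generated in degrees $\le1$ and $B_{\ge n}(n)$ is linear for all $n\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both follow from the long exact sequence of $\Tor$. In ii), $\Tor_p(B,\kk)$ lies
in degrees $\le p+1$ and $\Tor_{p+1}(B/B_{\ge n},\kk)$ in degrees $\le p+n$.
\end{proof}

\begin{proposition}[\cite{IM}, \cite{Be}; see Theorem 3.5.3 in \cite{BK}]
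\label{pflag}
For dominant $\om,\nu\in\Pic(G/P)$, the algebras
$A=\bigoplus_{n\ge0}\Gamma(G/P,\lb_{n\om})$ and
$A'=\bigoplus_{m,n\ge0}\Gamma(G/P,\lb_{m\nu+n\om})$ are Koszul.
\end{proposition}

It follows that $B=\bigoplus_{n\ge0}\Gamma(G/P,\lb_{\nu+n\om})$ is a linear $A$
module. Indeed the part with $m=1$ of the bar complex of $A'$ computes
$\Tor^A(B,\kk)\otimes\Tor^A(\kk,\kk)$, with both degrees raised by one.

Put $s_t=0$ for $t\in I\smallsetminus J$; terms containing such an $s_t$ are to
be omitted. For a graded $C$ module $M$, an index $t\in I$ and $e\in\Pi$, define
\[
M\str{e,t}=\bigoplus_{n\ge0}(M/s_tM)_{e+n\om_t}.
\]
It is a module, graded by $n$, over the algebra $A_t=C\str{0,t}$.

\begin{lemma}\label{lstrand}
We have $A_t\simeq\bigoplus_n\Gamma(G/P,\lb_{n\om_t})$, the algebra of Theorem~B
for $W=W_{\om_t}$. For $e\in\Pi^+$ the $A_t$ module $C\str{e,t}$ is linear.
\end{lemma}

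\begin{proof}
The degree $n$ part of $C\str{e,t}$ is the sum of the $s^\ga W_{e-\ga+n\om_t}$ in
which $\ga$ does not involve $\si_t$. For such $\ga$ the $t$-th coordinate of
$e-\ga$ is nonnegative, so the condition on $\ga$ is $e-\ga\in\Pi^+$, whatever
$n$ is. If $e=0$ this forces $\ga=0$. In general the powers of the ideal
generated by the $s_j$ give a finite filtration, whose quotients are sums of the
linear modules $\bigoplus_n\Gamma(G/P,\lb_{e-\ga+n\om_t})$.
\end{proof}

\section{The syzygy modules}\label{ssyzygy}

In this section we find generators for a module of syzygies over $C$, and we
study them closely for the syzygies of $C_{\om_i}$. We start with the form in
which Theorem~B will be applied.

Let $B$ be a graded $A_t$ module and $W=W_{\om_t}$. An element of $B_1$ is
\emph{special} if it equals $\sum_ru'_r\kappa(u_r)$, where $u_r,u'_r\in W$
satisfy $\sum_ru'_ru_r=0$ in $A_t$, and $\kappa\colon W\to B_0$ is a linear map
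with $u'\kappa(u)=u\kappa(u')$ for all $u,u'\in W$.

\begin{lemma}\label{lspecial}
A subspace $B'\subset B_1$ spanned by special elements is a submodule. If $B/B'$
is linear, then $B$ is linear.
\end{lemma}

\begin{proof}
Let $E=(\fm/\fm\fq)(1)$, which is linear by Theorem~B. The relations of $\fm$ are
the Koszul ones, so a map $\kappa$ as above extends to a homomorphism $E\to B$.
The corresponding special elements form the image of $\fq_2\subset E_1$, and
$\fq_2$ is killed by $\fm$. Hence a sum of copies of $E$ maps to $B$ in such a
way that the copies of $\fq_2$ map onto $B'$, and this surjection splits. The map
$\Tor_p(\fq_2,\kk)\to\Tor_p(E,\kk)$ is zero, since its source has degree $p+1$
and its target degree $p$. So $\Tor_p(B',\kk)\to\Tor_p(B,\kk)$ is zero, and
$\Tor_p(B,\kk)$ embeds in $\Tor_p(B/B',\kk)$.
\end{proof}

Let $Z$ be a torsion free graded $C$ module and let $\la\succeq\rho$. Assume:
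\begin{enumerate}
\item[(L)] $Z\str{e,t}$ is linear for all $t\in I$ and $e\succeq\rho$;
\item[(G)] $Z_{\la+e}=C_eZ_\la$ for all $e\in\Pi^+$.
\end{enumerate}
Let $N\subset Z(\la)$ be the submodule generated by $Z_\la$, and define the
\emph{syzygy module $Z'$ of $Z$ in degree $\la$} by the exact sequence
\[
0\longrightarrow Z'\longrightarrow F=Z_\la\otimes C\longrightarrow N
\longrightarrow0 .
\]
By (G), $N_e=Z_{\la+e}$ for $e\in\Pi^+$. We denote by $\widehat z\in F$ a
homogeneous lift of $z\in N$.

Fix $t\in I$ and $c\in\Pi^+$ with $c_t=0$, and put $B=N\str{c,t}$. As $N$ is
torsion free, we have an exact sequence
\begin{equation}\label{estrand}
0\longrightarrow Z'\str{c,t}\longrightarrow F\str{c,t}\longrightarrow B
\longrightarrow0,
\end{equation}
whose middle term is linear by Lemma~\ref{lstrand}. If $t\in J_2$, put
\[
d=\la+c+\om_t-\si_t=\la+c+\eta_t-\om_t .
\]
For $w\in Z_d$ let $[w]\in B_1$ be the class of $s_tw\in N_{c+\om_t}$; it is zero
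if $w\in N$. For $x\in C_{\om_t}$ we have $xw\in N_{c+\eta_t}$, so we can form
\[
y(w,x)=x\,\widehat{s_tw}-s_t\,\widehat{xw}\in Z'_{c+2\om_t}.
\]
Modulo $C_{\om_t}Z'_{c+\om_t}+s_tZ'_{c+\eta_t}$ this element does not depend on
the lifts, is bilinear in $w$ and $x$, and vanishes if $w\in N$.

\begin{lemma}\label{lstep}
\mbox{}
\begin{enumerate}[i)]
\item If $t\notin J_2$, then $B$ is linear. If $t\in J_2$, then every subspace of
$[Z_d]$ is a submodule of $B$, and $B/[Z_d]$ is linear.
\item If $t\in J_2$, $v\in C_{\eta_t}$ and $g\in Z_{d-\eta_t}$, then $[vg]$ is
special.
\item Let $e=c+n\om_t$ with $n\ge2$. The space
$Z'_e/(C_{\om_t}Z'_{e-\om_t}+s_tZ'_{e-\si_t})$ is zero unless $t\in J_2$ and
$n=2$. In that case it is spanned by the $y(w,x)$ with $w\in U$, for any subspace
$U\subset Z_d$ such that $B/[U]$ is linear.
\end{enumerate}
\end{lemma}

\begin{proof}
i) By (G), $B$ maps onto $Z\str{\la+c,t}$, which is linear by (L). The kernel $D$
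is zero if $t\notin J$. Otherwise
$D_n=s_tZ_{\la+c+n\om_t-\si_t}/s_tN_{c+n\om_t-\si_t}$. This vanishes for
$n\ge n_t$, because then $c+n\om_t-\si_t\in\Pi^+$. If $t\in J_2$ we have
$D_1=[Z_d]$. In all cases $B/D_1$ is an extension of a linear module by a module
concentrated in degree $0$.

ii) We have $s_tv\in C_{\om_t}C_{\om_t}$ and
$C_{\om_t}=W_{\om_t}\oplus s_tC_{\om_t-\si_t}$. So $s_tv=\sum u'_ru_r+s_tv'$ with
$u_r,u'_r\in W_{\om_t}$ and $v'\in C_{\om_t}C$. Since
$C_{\om_t}g\subset Z_{\la+c}=N_c$, we have $v'g\in N$, and we may take
$\kappa(u)=ug$.

iii) If $t\notin J_2$ read $[U]=0$. The kernel of $F\str{c,t}\to B/[U]$ is
generated in degrees $\le1$ by Lemma~\ref{llinear}. By \eqref{estrand} it agrees
with $Z'\str{c,t}$, except that in degree $1$ one has to add the classes of
$\widehat{s_tw}$ for $w\in U$. Finally $x\,\widehat{s_tw}\equiv y(w,x)$ modulo
$s_tF$.
\end{proof}

For a graded $C$ module $M$, let $M^\circ$ be the submodule generated by all the
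$M_a$ with $a\preceq\rho$. Here $a$ is not required to lie in $\Pi^+$.

For the rest of this section we fix $i\in I$ and take $Z=C(\om_i-\rho)$ and
$\la=\rho$. Conditions (L) and (G) hold by Lemma~\ref{lstrand} and \eqref{emult}.
Now $N$ is the ideal generated by $C_{\om_i}$, and the syzygy module is
\[
K^i=\ker\bigl(C_{\om_i}\otimes C\longrightarrow C(\om_i)\bigr).
\]

Let $k\in J_2$ and $l\in J$ be adjacent. Put $\eps=1$ if $\eta_{l,k}=1$ and
$\eps=0$ if $\eta_{l,k}\ge2$. Then $\zeta=\eps\om_k+\om_l-\si_k-\si_l$ belongs to
$\Pi^+$.

\begin{definition}
A \emph{critical syzygy of type $(k,l)$} is an element
\[
y=h\,\widehat{s_ks_lv}-s_k\,\widehat{s_lhv}\in K^i_{2\om_k},\qquad
h\in C_{(2-\eps)\om_k},\quad v\in C_{\om_i+\zeta-\om_l}.
\]
\end{definition}

The two lifts exist, since the products have degrees $\om_i+\eps\om_k$ and
$\om_i+\eta_k$. For $u\in C_{\om_l}$ the product $uv$ has degree $\om_i+\zeta$,
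so it has a lift too, which we choose linear in $u$. We associate with $y$ the
linear map
\[
\kappa\colon C_{\om_l}\longrightarrow K^i_{\eps\om_k+\om_l}\subset(K^i)^\circ,
\qquad \kappa(u)=u\,\widehat{s_ks_lv}-s_ks_l\,\widehat{uv}.
\]
For $u,u',u_r\in C_{\om_l}$ and $m,m_r\in C$ we have
\begin{align}
uy-h\kappa(u)&\in s_kK^i,\label{ek1}\\
u'\kappa(u)-u\kappa(u')&\in s_ks_lK^i,\label{ek2}\\
s_lmy-\sum_rm_r\kappa(u_r)&\in s_ks_lK^i
\qquad\text{if }s_lmh=\sum_rm_ru_r.\label{ek3}
\end{align}
Indeed in each line the multiples of $\widehat{s_ks_lv}$ cancel, and
$K^i\cap s^\ga F=s^\ga K^i$ because $C$ is a domain.

\begin{lemma}\label{lcritical}
For $e\in\Pi^+$, the space $K^i_e$ lies in the submodule generated by
$(K^i)^\circ$ and the critical syzygies.
\end{lemma}

\begin{proof}
We use induction on the height of $e$. We may assume $e_t\ge2$ for some $t$. By
Lemma~\ref{lstep}~iii) and induction we may also assume $t\in J_2$ and
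$e=c+2\om_t$ with $c_t=0$. Here $Z_d=C_{\om_i+c+\om_t-\si_t}$.

If $i=t$, then $Z_d=C_{\eta_t}C_c$. So $B$ is linear by
Lemma~\ref{lstep}~i),~ii) and Lemma~\ref{lspecial}, and we can take $U=0$.

If $i\ne t$, apply Lemma~\ref{lpath} with $p=\om_i+c$. All the terms lie in $N$,
except possibly the one of index $i$, which we take as $U$. If this term is
absent we are done. Otherwise put $k=t$ and let $l$ be the second vertex of the
path from $k$ to $i$. Then $\om_i+\eps\om_k-\pi(k,i)\in\Pi^+$, so $U$ is spanned
by products $w=fx's_lv$ with $f\in C_c$, $x'\in C_{(1-\eps)\om_k}$ and
$v\in C_{\om_i+\zeta-\om_l}$. For suitable lifts, $y(w,x)$ is $f$ times a
critical syzygy with $h=xx'$.
\end{proof}

The main result of this section says that critical syzygies matter only in
degrees having a zero coordinate.

\begin{proposition}\label{pcritical}
Let $e\in\Pi^+$.
\begin{enumerate}[i)]
\item The space $K^i_e$ is spanned by $(K^i)^\circ_e$ and by multiples of
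critical syzygies whose type $(k,l)$ satisfies $e_l=0$. In particular
$K^i_e=(K^i)^\circ_e$ if $e\succeq\rho$.
\item If $t\sim j$ are in $J$, $e\succeq\rho-\om_t$ and $e-\si_j\in\Pi^+$, then
$s_jK^i_{e-\si_j}\subset(K^i)^\circ$.
\end{enumerate}
\end{proposition}

\begin{proof}
By a \emph{term} we mean a product $s^\ga my$, where $y$ is critical of some type
$(k,l)$, $\nu=e-\ga-2\om_k\in\Pi^+$ and $m\in W_\nu$. If $\delta\in\Sigma^+$ and
$e-\delta\in\Pi^+$, then by Lemma~\ref{lcritical} the space
$s^\delta K^i_{e-\delta}$ is spanned, modulo $(K^i)^\circ$, by terms with
$\ga-\delta\in\Sigma^+$. We claim that
\begin{equation}\label{eclaim}
s^\ga my\in(K^i)^\circ+s^{\ga+\si_k}K^i_{\nu+\eta_k}
\qquad\text{if }\nu_l>0\text{ or }\ga^l>0 .
\end{equation}

If $\nu_l>0$, then $m\in C_{\om_l}C$ and the claim follows from \eqref{ek1}.

Let $\ga^l>0$. Suppose that $\ga^q>0$ for some $q\sim l$ such that $q\ne k$ or
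$\eta_{l,k}=3$. Then $2\om_k+\si_l+\si_q\preceq\rho$, so $s_ls_qy\in(K^i)^\circ$
and the claim holds. If there is no such $q$, we check that
\[
\nu+(2-\eps)\om_k\succeq\eta_l .
\]
Whenever $q\in I$ is not in the support of $\ga$, we have
$(e-\ga)_q\ge\eta_{l,q}$. This settles every coordinate $q\ne k$ with
$\eta_{l,q}>0$, and also the coordinate $k$ when $\eta_{l,k}=3$. When
$\eta_{l,k}\le2$ we have $2-\eps=\eta_{l,k}$. So the inequality holds, and the
degree of $s_lmh$ is $\succeq\om_l$. Hence $s_lmh\in C_{\om_l}C$, and the claim
follows from \eqref{ek3}.

Since $\nu+\eta_k\in\Pi^+$, formula \eqref{eclaim} replaces a term, modulo
$(K^i)^\circ$, by terms with strictly larger $\ga$. Only finitely many $\ga$
occur in degree $e$, so we end with terms having $\ga^l=\nu_l=0$. For these
\[
0=\nu_l=e_l+\sum_{q\sim l}\ga^q\eta_{q,l},
\]
so $e_l=0$ and $\ga^q=0$ for all $q\sim l$. Taking $\delta=0$ gives i). For ii)
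take $\delta=\si_j$. A remaining term would have $l=t$ and $\ga^j>0$, which is
impossible.
\end{proof}

\section{The Koszul property}\label{skoszul}

We now define the class of modules announced in the introduction, show that it is
closed under syzygies, and deduce Theorem~A.

\begin{definition}
A torsion free graded $C$ module $Z$ is \emph{admissible} if it satisfies (L) and
\begin{enumerate}
\item[(S)] for every $e\in\Pi^+$, the space $Z_e$ is spanned by $Z^\circ_e$ and
the spaces $\phi(K^i_e)$, where $i\in I$ and $\phi\colon K^i\to Z$ is a
homomorphism of degree zero.
\end{enumerate}
\end{definition}

For example, if $b\in\Pi^+$ then $C(b-\rho)$ is admissible: it is generated in
degree $\rho-b\preceq\rho$, and (L) holds by Lemma~\ref{lstrand}. In particular
$C$ is admissible.

\begin{proposition}\label{padmissible}
Let $Z$ be admissible and $\la\succeq\rho$. Then \textup{(G)} holds, and the
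syzygy module $Z'$ of $Z$ in degree $\la$ is admissible.
\end{proposition}

\begin{proof}
Let $e\in\Pi^+$. By (S) and Proposition~\ref{pcritical}~i),
\[
Z_{\la+e}=\sum_{a\preceq\rho}C_{\la-a+e}Z_a
=\sum_{a\preceq\rho}C_eC_{\la-a}Z_a=C_eZ_\la .
\]
So (G) holds and we can use the notation of Section~\ref{ssyzygy}. Clearly $Z'$
is torsion free. The rest of the proof has three steps.

\emph{First step: if $t\in J_2$ and $c\in\Pi^+$ has $c_t=0$, then
$B/[Z^\circ_d]$ is linear.} We have $d\succeq\rho-\om_t+\eta_t$. By (S) and
Proposition~\ref{pcritical}~i), $Z_d$ is spanned by $Z^\circ_d$ and by elements
$w=m\phi(y)$, with $y\in K^i$ critical of type $(k,t)$ for some $k$. By
Lemma~\ref{lstep}~i) and Lemma~\ref{lspecial}, it is enough to show that such a
$[w]$ is a sum of special elements of $B/[Z^\circ_d]$. These lie in the image of
$[Z_d]$, since a special element of $B/[Z^\circ_d]$ of the form constructed below
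is the class of a multiple of $s_t$.

Let $h,\eps,\kappa$ be the data attached to $y$. The weight
$a=\la+c-\om_t-\eps\om_k$ lies in $\Pi^+$, and $mh$ has degree $\eta_t+a$. So we
can write
\[
mh=\sum_jv_jg_j,\qquad s_tv_j=\sum_ru'_{jr}u_{jr},
\]
with $v_j\in C_{\eta_t}$, $g_j\in C_a$ and $u_{jr},u'_{jr}\in C_{\om_t}$. For
$u\in C_{\om_t}$ put $\kappa_j(u)=g_j\phi(\kappa(u))\in Z_{\la+c}=N_c$, and put
$z_j=\sum_ru'_{jr}\kappa_j(u_{jr})$. By the definition of $\kappa$ we have
$\sum_ru'_{jr}\kappa(u_{jr})\in s_tK^i$, so $z_j\in s_tZ_d$. By \eqref{ek2} and
\eqref{ek3}, the elements
\[
u'\kappa_j(u)-u\kappa_j(u')\qquad\text{and}\qquad s_tw-\sum_jz_j
\]
lie in $s_t\,\phi(s_kK^i_{d-\si_k})$. Since $d_k\ge2$,
Proposition~\ref{pcritical}~ii) shows that this space is contained in
$s_tZ^\circ_d$.

Hence in $B/[Z^\circ_d]$ the expression $u'\kappa_j(u)$ is symmetric in $u$ and
$u'$. It vanishes for $u'\in s_tC$, so it depends only on the components of $u$
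and $u'$ in $W_{\om_t}$. Moreover $\sum_ru'_{jr}u_{jr}=0$ in $A_t$. So the class
of each $z_j$ is special, and $[w]$ is their sum.

\emph{Second step: $Z'$ satisfies \textup{(S)}.} We use induction on the height
of $e$, the case $e\preceq\rho$ being trivial. By Lemma~\ref{lstep}~iii) and the
first step, it suffices to consider the elements $y(w,x)$ with $t\in J_2$ and
$w\in Z^\circ_d$. We may take
\begin{equation}\label{ew}
w=w_0g,\qquad g\in Z_a,\quad a\preceq\rho,\quad
w_0\in C_{b+c+\om_t-\si_t},\quad b=\la-a\in\Pi^+ .
\end{equation}
If $w_0\in C_bC$, then $w\in N$ and there is nothing to prove. So, by
Lemma~\ref{lpath} with $p=b+c$, we may assume $w_0=ff'w_1$, where $f\in C_c$,
$f'\in C_{b-\om_i}$ and $w_1\in C_{\om_i+\om_t-\si_t}$ for some $i$ with $b_i>0$.
The map $C_{\om_i}\to Z_\la$, $u\mapsto uf'g$, induces a homomorphism
$\phi\colon K^i\to Z'$ of degree zero. For suitable lifts we have
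$y(w,x)=\phi(f\,y(w_1,x))$, as required.

\emph{Third step: $Z'$ satisfies \textup{(L)}.} Let $e\succeq\rho$ and $t\in I$,
and put $c=e-e_t\om_t$. By \eqref{estrand} and Lemma~\ref{llinear}~ii), it is
enough to prove that $B$ is linear. This is known if $t\notin J_2$. If
$t\in J_2$, by the first step and Lemma~\ref{lspecial} it is enough to prove that
$[Z^\circ_d]$ is spanned by special elements. Take $w$ as in \eqref{ew}.

If $b_t>0$, then $w_0\in C_{\eta_t}C_{b+c-\om_t}$ and Lemma~\ref{lstep}~ii)
applies. If $b_t=0$, the degree of $w_0$ has $t$-th coordinate $-1$, and
therefore
\[
w_0\in\sum_{l\sim t}s_l\,C_{b+(c+\eta_t-\om_t-\si_l)}.
\]
The weight in parentheses lies in $\Pi^+$, because $c_l\ge1$, $\eta_{t,l}\ge1$
and $\eta_{l,t}\ge1$. So $w_0\in C_bC$, whence $w\in N$ and $[w]=0$.
\end{proof}

\begin{theorem}\label{tframe}
Fix a frame, and let $\la_1,\dots,\la_r\succeq\rho$ and $b\in\Pi^+$. For
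$\bn\in\N^r$ write $\bn\la=\sum n_j\la_j$. Then
$R=\bigoplus_{\bn}\Gamma(Y,\lb_{\bn\la})$, graded by $\sum n_j$, is Koszul, and
$\bigoplus_{\bn}\Gamma(Y,\lb_{b+\bn\la})$ is a linear $R$ module.
\end{theorem}

\begin{proof}
For $Z$ admissible and $\mu\succeq\rho$, consider the $R$ modules
\[
M(Z,\mu)=\bigoplus_{\bn}Z_{\mu+\bn\la},\qquad
Z^+=\bigoplus_{\bn\ne0}Z_{\bn\la}.
\]
We prove by induction on $p$, for all $Z$ and $\mu$ together, that
$\Tor^R_p(M(Z,\mu),\kk)$ and $\Tor^R_{p-1}(Z^+,\kk)$ lie in degrees $\le p$. For
$p=0$ this is (G). Let $p\ge1$.

For a nonempty $T\subset\{1,\dots,r\}$, let $Z^T\subset Z^+$ be the sum of the
components with $n_j>0$ for all $j\in T$. Then
$Z^T\simeq M(Z,\sum_{j\in T}\la_j)(-|T|)$. The Mayer--Vietoris complex
\[
\cdots\longrightarrow\bigoplus_{|T|=2}Z^T\longrightarrow\bigoplus_{|T|=1}Z^T
\longrightarrow Z^+\longrightarrow0
\]
is exact, since in each multidegree it is the augmented chain complex of a
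simplex. By induction $\Tor_{p-|T|}(Z^T,\kk)$ lies in degrees $\le p$. This gives
the claim for $Z^+$.

Now let $Z'$ be the syzygy module of $Z$ in degree $\mu$. By
Proposition~\ref{padmissible} it is admissible, and the sequence
\[
0\longrightarrow(Z')^+\longrightarrow Z_\mu\otimes R\longrightarrow M(Z,\mu)
\longrightarrow0
\]
is exact. So $\Tor_p(M(Z,\mu),\kk)$ embeds in $\Tor_{p-1}((Z')^+,\kk)$, and the
induction is complete.

The module in the statement is $M(C(b-\rho),\rho)$, and the augmentation ideal of
$R$ is $C^+$. The theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~A]
We saw in Section~\ref{srecalls} that an ample weight is $\succeq\rho$ in some
frame. So the first assertion is the case $r=1$ of Theorem~\ref{tframe}. If $X$
is not exceptional, a single frame serves for all ample and all dominant bundles,
which gives the second assertion.
\end{proof}

The following example shows that ampleness cannot be dropped. Let $X$ be the
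compactification of $\mathrm{PGL}_m$. Then $\Gamma(X,\lb_{\om_j})$ is the span of
the $j\times j$ minors of a generic $m\times m$ matrix, and by \eqref{emult} the
section ring of $\lb_{\om_j}$ is the algebra they generate. For $m\ge4$ and $j=2$
this algebra has minimal cubic relations \cite{BCV}, so it is not Koszul. In
contrast, Theorem~A for $\lb_\rho$ says that the algebra generated by the
products $\delta_1\delta_2\cdots\delta_{m-1}$, with $\delta_j$ any $j\times j$
minor, is Koszul.

Recall that an embedding has property $N_p$ if it is projectively normal, its
ideal is generated by quadrics, and the first $p-1$ syzygy modules of this ideal
are generated by linear syzygies.

\begin{corollary}
Let $\lb$ be an ample line bundle on $Y$. The homogeneous ideal of $Y$ in
$\mathbb P(\Gamma(Y,\lb)^*)$ is generated by quadrics. For $p\ge2$ the embedding
defined by $\lb^p$ has property $N_{p+1}$.
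\end{corollary}

\begin{proof}
A Koszul algebra is quadratic. By Bruns, Conca and R\"omer
\cite[Sections 4 and 5]{BCR}, in characteristic zero the $p$-th Veronese subring
of a commutative Koszul algebra has property $N_{p+1}$ for every $p\ge2$.
\end{proof}

\section{Quadrics through a highest weight orbit}\label{squadrics}

This section contains the proof of Theorem~B. Of the previous ones it uses only
Proposition~\ref{pflag}. Let $\fg$ be the Lie algebra of $G$, let
$(\cdot,\cdot)$ be the Killing form, and let $\om\ne0$ be the highest weight of
$W$.

The algebra $A=S(W)/\fq$ is Koszul. Its quadratic dual $A^!$ is the enveloping
algebra of the graded Lie superalgebra $\fL$ generated by the odd space $W^*$,
with the Cartan square $A_2^*\subset S^2W^*$ as space of relations. In particular
$\fL_2=S^2W^*/A_2^*=\fq_2^*$.

We need two known results. The matrices to which we apply them are rational, so
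they hold over $\kk$.

The first concerns the contragredient Lie superalgebra of a symmetric matrix. By
construction it has no nonzero ideal meeting the Cartan subalgebra trivially. It
carries an even, supersymmetric, invariant and nondegenerate bilinear form, for
which the given matrix is the Gram matrix of the simple roots
\cite[Chapter 5]{Mu}.

For the second, let $(a_{ij})$ be a symmetric matrix with $a_{ij}\le0$ for
$i\ne j$, and with $2a_{ij}/a_{ii}\in\mathbb Z$ whenever $a_{ii}>0$. Call $i$
real if $a_{ii}>0$ and imaginary otherwise. Assume that $a_{ij}<0$ for all
distinct imaginary $i,j$. Let $\mathfrak G$ be the generalized Kac--Moody algebra
with generators $e_i,f_i,h_i$, subject to the Chevalley relations and, for real
$i$, to the Serre relations.

\begin{proposition}[Jurisich \cite{Ju}, Theorem 5.1 and Section 2.1]\label{pJu}
The sum $\mathfrak u^+$ of the positive root spaces of $\mathfrak G$ which
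involve an imaginary simple root is a free Lie algebra. A space of free
generators is the direct sum, over imaginary $j$, of the integrable lowest weight
modules generated by $e_j$ under the subalgebra attached to the real indices.
Moreover every nonzero ideal of $\mathfrak G$ which is graded by the root lattice
meets the span of the $h_i$.
\end{proposition}

\begin{proposition}\label{pfree}
The subalgebra of $\fL$ generated by $\fL_2$ is the free Lie algebra on $\fL_2$.
\end{proposition}

\begin{proof}
Adjoin to the simple roots $\alpha$ of $\fg$ an odd simple root $\delta$, with
\[
(\delta,\delta)=0,\qquad(\delta,\alpha)=-(\om,\alpha).
\]
The Gram matrix is nonsingular, because $\delta+\om$ is orthogonal to every
$\alpha$ and has square $-(\om,\om)$. Let $\fB$ be the contragredient Lie
superalgebra of this matrix, graded by the coefficient of $\delta$. The Serre
relations of the roots $\alpha$ hold in $\fB$. So $\fB_0=\fg\oplus\kk$ and
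$\fB_1\simeq W^*$. The form identifies $\fB_{-n}$ with $\fB_n^*$.

We first determine $\fB_2$. Let $\Omega\in\fB_0\otimes\fB_0$ be the Casimir
tensor. By invariance of the form, for $x\in\fB_1$ and $f\in\fB_{-1}$,
\[
[f,[x,x]]=2[[f,x],x]=-2\,(f\otimes1)\,\Omega(x\otimes x).
\]
An element of $\fB_2$ killed by $\fB_{-1}$ is orthogonal to $\fB_{-2}$, hence
zero. So the kernel of the surjection $S^2W^*\to\fB_2$ is the kernel of $\Omega$.
A simple summand of $S^2W^*$ has lowest weight $2\delta+\beta$, where $\beta$ is
a sum of positive roots and $2\om-\beta$ is dominant. If $\rho_\fg$ is half the
sum of the positive roots, $\Omega$ acts on this summand by
\[
-\tfrac12\bigl(\beta,\;2\om+(2\om-\beta)+2\rho_\fg\bigr).
\]
This vanishes only for $\beta=0$, that is on the Cartan square. We thus get a
homomorphism $\fL\to\fB$ which is bijective in degree $2$, and it is enough to
prove that $\fB_2$ generates a free Lie algebra.

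Decompose $\fB_2$ into simple $\fg$ modules. Let $e_j$ be lowest weight vectors
of the summands, of weights $\tau_j=2\delta+\beta_j$ with $\beta_j\ne0$. Let
$f_j\in\fB_{-2}$ be the highest weight vectors of the dual summands, with
$(e_j,f_j)=1$. By invariance, $[e_i,f_j]=0$ for $i\ne j$, and $[e_j,f_j]$ is the
element of the Cartan subalgebra dual to $\tau_j$. We have
\[
(\tau_j,\alpha)=-(2\om-\beta_j,\alpha)\le0,\qquad
(\tau_i,\tau_j)=-2(\om,\beta_i)-(2\om-\beta_i,\beta_j)<0 .
\]
The last inequality holds because $2\om-\beta_i$ is dominant, which also gives
$2(\om,\beta_i)\ge(\beta_i,\beta_i)>0$.

So Proposition~\ref{pJu} applies to the Gram matrix of the $\alpha$ and the
$\tau_j$. The elements $e_j,f_j$ and the Chevalley generators of $\fg$ satisfy
the defining relations of $\mathfrak G$; the Serre relations hold because
$\fB_{\pm2}$ are finite dimensional. This gives a homomorphism
$\psi\colon\mathfrak G\to\fB$ which maps the space of free generators of
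$\mathfrak u^+$ isomorphically onto $\fB_2$.

It remains to see that $\psi$ is injective on $\mathfrak u^+$. The space
$\ker\psi\cap\mathfrak u^+$ is graded by the number of imaginary simple roots,
and it is zero in degree $1$. If it is nonzero, take a lowest weight vector $x$
for $\fg$ in its least degree. All the negative generators of $\mathfrak G$ kill
$x$, hence they kill each component of $x$ for the grading by the root lattice. A
nonzero component then generates a graded ideal contained in $\mathfrak u^+$,
against Proposition~\ref{pJu}.
\end{proof}

\begin{proof}[Proof of Theorem~B]
Let $E=(\fm/\fm\fq)(1)$. Since $\fq$ is generated by quadrics, there is an exact
sequence
\[
0\longrightarrow\fq_2\longrightarrow E\longrightarrow A_+(1)\longrightarrow0,
\]
where $\fq_2$ is a trivial module placed in degree $1$ and $A_+(1)$ is linear. So
it suffices to prove that every connecting map
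\[
\Tor_{p+1}(A_+(1),\kk)=(A^!_{p+2})^*\longrightarrow
\fq_2\otimes(A^!_p)^*=\Tor_p(\fq_2,\kk)
\]
is surjective. Compute $\Tor$ with the Koszul resolution of $\kk$. The connecting
map then takes an element of $(A^!_{p+2})^*\subset W^{\otimes(p+2)}$ and
multiplies its first two factors in $S^2W$. Up to a nonzero scalar, its transpose
is the multiplication
\[
\fL_2\otimes A^!_p\longrightarrow A^!_{p+2}.
\]
By Proposition~\ref{pfree} and the Poincar\'e--Birkhoff--Witt theorem,
$A^!=U(\fL)$ is a free left module over the tensor algebra of $\fL_2$. Hence this
multiplication is injective.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Be} R. Bezrukavnikov, \emph{Koszul property and Frobenius splitting of
Schubert varieties}, arXiv:alg-geom/9502021.

\bibitem{BGM} P. Bravi, J. Gandini and A. Maffei, \emph{Projective normality of
model varieties and related results}, Represent. Theory \textbf{20} (2016),
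39--93.

\bibitem{BK} M. Brion and S. Kumar, \emph{Frobenius splitting methods in geometry
and representation theory}, Progr. Math. 231, Birkh\"auser, 2005.

\bibitem{BCR} W. Bruns, A. Conca and T. R\"omer, \emph{Koszul homology and
syzygies of Veronese subalgebras}, Math. Ann. \textbf{351} (2011), 761--779.

\bibitem{BCV} W. Bruns, A. Conca and M. Varbaro, \emph{Relations between the
minors of a generic matrix}, Adv. Math. \textbf{244} (2013), 171--206.

\bibitem{CeP} M. Cederwall and J. Palmkvist, \emph{Superalgebras, constraints and
partition functions}, arXiv:1503.06215.

\bibitem{CLM} R. Chiriv\`\i, P. Littelmann and A. Maffei, \emph{Equations
defining symmetric varieties and affine Grassmannians}, Int. Math. Res. Not.
(2009), 291--347.

\bibitem{CM} R. Chiriv\`\i\ and A. Maffei, \emph{Projective normality of complete
symmetric varieties}, Duke Math. J. \textbf{122} (2004), 93--123.

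\bibitem{CTV} A. Conca, N. V. Trung and G. Valla, \emph{Koszul property for
points in projective spaces}, Math. Scand. \textbf{89} (2001), 201--216.

\bibitem{CP} C. De Concini and C. Procesi, \emph{Complete symmetric varieties},
in: Invariant theory (Montecatini, 1982), Lecture Notes in Math. 996, Springer,
1983, 1--44.

\bibitem{GKR} A. L. Gorodentsev, A. S. Khoroshkin and A. N. Rudakov, \emph{On
syzygies of highest weight orbits}, arXiv:math/0602316.

\bibitem{He} M. Hering, \emph{Multigraded regularity and the Koszul property},
arXiv:0712.2251.

\bibitem{IM} S. P. Inamdar and V. B. Mehta, \emph{Frobenius splitting of Schubert
varieties and linear syzygies}, Amer. J. Math. \textbf{116} (1994), 1569--1586.

\bibitem{Ju} E. Jurisich, \emph{Generalized Kac--Moody Lie algebras, free Lie
algebras and the structure of the Monster Lie algebra}, J. Pure Appl. Algebra
\textbf{126} (1998), 233--266.

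\bibitem{Ka} S. S. Kannan, \emph{Projective normality of the wonderful
compactification of semisimple adjoint groups}, Math. Z. \textbf{239} (2002),
673--682.

\bibitem{Mu} I. M. Musson, \emph{Lie superalgebras and enveloping algebras},
Grad. Stud. Math. 131, Amer. Math. Soc., 2012.

\end{thebibliography}

\end{document}
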